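\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of existence and multiplicity for $k$-Hessian equations with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider negative radial solutions of
\begin{equation}\label{P}\tag{$P$}
\begin{cases}
S_k(D^2u)=\la\rho(|x|)(1-u)^q&\text{in }B,\\
u=0&\text{on }\partial B,
\end{cases}
\end{equation}
in the unit ball $B\subset\mathbb R^n$, $n>2k$. Do \'O, S\'anchez and Shamarova proved that, for $q$ between the Tso and Joseph--Lundgren type exponents, there are infinitely many solutions at some $\la=\tilde\la$ and arbitrarily many nearby. We give a short, self-contained proof. An energy identity shows that solutions, written in Emden--Fowler variables, stay close to one point in mean square. This forces any two of them to wind around each other, and the intermediate value theorem completes the argument. The same identity yields the accompanying existence and non-existence theorem. Both results are obtained under weaker hypotheses on $\rho$.
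\end{abstract}

\noindent 2020 Mathematics Subject Classification. Primary: 35B33; Secondary: 34C10, 35J60.

\noindent{\em Keywords:} $k$-Hessian operator; Radial solutions; Critical exponents; Energy identity; Pr\"ufer angle.

\section{Introduction}

The purpose of this paper is to simplify the proof of the multiplicity theorem of do \'O, S\'anchez and Shamarova \cite[Theorem 2.2]{OSS} for Problem \eqref{P}. Its statement refers to the threshold $\la^*$ of their existence theorem \cite[Theorem 2.1]{OSS}, so we prove that theorem as well. The second part of \cite{OSS}, on the decay at infinity of solutions to a different problem, is not discussed here.

For $k=1$ and $\rho\equiv1$, the multiplicity phenomenon was found by Joseph and Lundgren \cite{JL}. Power weights were treated by S\'anchez and Vergara \cite{SV}; see also Korman \cite{Ko} for the $p$-Laplacian. In these cases, scale invariance reduces the problem to a single trajectory. General weights destroy this invariance. Building on \cite{Mi}, Miyamoto, S\'anchez and Vergara \cite{MSV} handled a Matukuma-type weight by counting intersections, and \cite{OSS} extends their method. That proof has five stages:
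\begin{itemize}
\item[(a)] global existence of regular solutions, quoted from \cite{CMM};
\item[(b)] construction of a singular solution by a fixed point argument, with its asymptotics and continuation;
\item[(c)] the global phase portrait of a limiting autonomous system, quoted from \cite{SV};
\item[(d)] convergence of rescaled regular and singular solutions to those of the limiting equation;
\item[(e)] a count of the zeros of their difference, which is then converted into a count of solutions.
\end{itemize}
The existence theorem is proved there separately. It uses a sub- and supersolution theorem for Hessian equations, a weighted eigenvalue problem and a further a priori estimate.

We replace these stages by three differentiations. The derivative of an energy, \eqref{dE}, gives global existence and confines the regular trajectories to a fixed square. The derivative of a product, \eqref{cross}, shows that a trajectory in the square is close to the point $(1,1)$ in mean square. The derivative of an angle, \eqref{angle}, then shows that two such trajectories wind around each other. Since closeness in mean square suffices, we never need to show that a trajectory tends to an equilibrium. The singular solution enters only as a subsequential limit, whose asymptotics are not needed. No limiting equation is used and no intersections are counted. Apart from elementary analysis, the only result we quote is the weak comparison principle, and it plays no part in the multiplicity theorem.

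The individual devices are known. Variables and energies of the type used below go back, for quasilinear equations, to Bidaut-V\'eron \cite{BV}; see \cite[Remarks 2.2 and 3.2]{BG}. Singular solutions appear as limits of regular ones in Merle and Peletier \cite{MP}. Differentiating the product of position and velocity is standard for damped oscillators; see, e.g., \cite{HZ}. For the Laplacian, multiplicity was derived from winding in phase space by Bam\'on, Flores and del Pino \cite{BFP} and by Dolbeault and Flores \cite{DF}, and the latter work is the closest in spirit to our last step. Our contribution is to obtain the winding directly from the energy dissipation.

Throughout, $k\in\mathbb N$, $n>2k$, $q>k$, and the weight satisfies
\begin{itemize}
\item[$(\rho)$] $\rho(r)=r^{l}K(r)$, where $l\ge0$ and $K\in C[0,1]\cap C^1(0,1]$ is positive and nonincreasing.
\end{itemize}
Remark \ref{hyp} shows that this covers the weights in both theorems of \cite{OSS}.

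Section \ref{s2} contains the definitions and statements. Subsection \ref{s31} introduces the energy and parametrizes the classical solutions. The existence theorem is proved in Subsection \ref{s32} and, independently, the multiplicity theorem in Subsection \ref{s33}. The Appendix checks an algebraic fact about the Joseph--Lundgren exponent.

\section{Preliminaries and main results}\label{s2}

We write $S_i(D^2u)$ for the $i$-th elementary symmetric function of the eigenvalues of $D^2u$, and
\[
\Phi^k(B)=\{u\in C^2(B)\cap C(\overline B):\ S_i(D^2u)\ge0,\ i=1,\dots,k\}.
\]
With $c_{n,k}=\binom nk/n$, the radial form of \eqref{P} is
\begin{equation}\label{Pl}\tag{$P_\la$}
c_{n,k}\big(r^{n-k}(u')^k\big)'=\la r^{n-1}\rho(r)(1-u)^q\ \text{ on }(0,1),\qquad u<0\ \text{ on }[0,1),\qquad u(1)=0.
\end{equation}
We keep the notions of solution used in \cite{OSS}.

\begin{definition}
A solution $u$ of \eqref{Pl} is \emph{classical} if $u\in C^2(0,1)\cap C^1[0,1]$, $u'(0)=0$, and $(r^{n-i}(u')^i)'\ge0$ for $i=1,\dots,k$. An \emph{integral solution} is a locally absolutely continuous function on $(0,1]$ with $u(1)=0$ and
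\begin{equation}\label{int}
c_{n,k}\,r^{n-k}u'(r)^k=\la\int_0^r\xi^{n-1}\rho(\xi)(1-u(\xi))^q\,d\xi,\qquad 0<r<1,
\end{equation}
the integral being finite up to $r=1$.
\end{definition}

\begin{definition}
A \emph{subsolution} of \eqref{P} is a function $w\in\Phi^k(B)$, not necessarily radial, with $S_k(D^2w)\ge\la\rho(1-w)^q$ in $B$ and $w\le0$ on $\partial B$. A solution $u$ of \eqref{Pl} is \emph{maximal} if $u(|x|)$ solves \eqref{P} and lies above every subsolution.
\end{definition}

To prove maximality we use the weak comparison principle \cite{TW}: \emph{if $w,U\in\Phi^k(B)$ and $S_k(D^2w)\ge S_k(D^2U)$ in $B$, then $w-U$ attains its maximum over $\overline B$ on $\partial B$.}

The Tso type exponent is
\[
q^*(k,l)=\frac{(n+2)k+l(k+1)}{n-2k}.
\]
Let $\la^*$ be the supremum of those $\la>0$ for which \eqref{Pl} has a classical solution.

\begin{theorem}\label{exist}
Assume $(\rho)$ and $q\ge q^*(k,l)$. Then
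\begin{equation}\label{bound}
\frac1{\max_{[0,1]}\rho}\binom nk\Big(\frac{q-k}q\Big)^q\Big(\frac{2k}{q-k}\Big)^k\le\la^*<\infty.
\end{equation}
Problem \eqref{Pl} has a maximal bounded solution if $0<\la<\la^*$, an integral solution (possibly unbounded) if $\la=\la^*$, and no classical solution if $\la>\la^*$.
\end{theorem}

The Joseph--Lundgren type exponent is $q_{JL}(k,l)=\infty$ if $n\le2k+8+4l/k$, and otherwise
\begin{equation}\label{qJL}
q_{JL}(k,l)=k\,\frac{k(k+1)n-k^2(2-l)+2k+l-2\sqrt{k(2k+l)[(k+1)n-k(2-l)]}}{k(k+1)n-2k^2(k+3)-2kl-2\sqrt{k(2k+l)[(k+1)n-k(2-l)]}}.
\end{equation}

\begin{theorem}\label{mult}
Assume $(\rho)$ and $q^*(k,l)<q<q_{JL}(k,l)$. Then there is $\tilde\la\in(0,\la^*)$ for which $(P_{\tilde\la})$ has infinitely many classical solutions. Moreover, for every $N\in\mathbb N$ there is $\varepsilon>0$ such that \eqref{Pl} has at least $N$ classical solutions whenever $|\la-\tilde\la|<\varepsilon$.
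\end{theorem}

\begin{remark}\label{hyp}
Conditions $(\rho.1)$--$(\rho.3)$ of \cite{OSS} include the following. The weight $\rho\in C^2(0,\infty)\cap C[0,\infty)$ is positive for $r>0$; the function $R=r\rho'/\rho$ satisfies $R\le l_0:=R(0+)$; the function $K=r^{-l_0}\rho$ is bounded; and $q\ge q^*(k,l_0)$. Then $rK'/K=R-l_0\le0$, so $K$ is nonincreasing and has a finite positive limit at $0$. Continuity of $\rho$ at $0$ forces $l_0\ge0$. Thus $(\rho)$ holds with $l=l_0$, and our theorems contain Theorems 2.1 and 2.2 of \cite{OSS}. Their additional hypotheses, namely $l_0>2k$ in the first and polynomial growth of $\rho$ in the second, are not needed.
\end{remark}

\section{Existence and multiplicity for Problem \eqref{P}}

\subsection{The new variables and the energy}\label{s31}

Let $q\ge q^*(k,l)$, and set
\[
\te=\frac{2k+l}{q-k},\qquad \beta=n-2k-k\te=n+l-q\te,\qquad \la_0=\frac{c_{n,k}\te^k\beta}{K(0)},\qquad \kappa(t)=\frac{K(e^t)}{K(0)}.
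\]
The inequality $q\ge q^*(k,l)$ is equivalent to $\beta\ge\te$, and $q>q^*(k,l)$ to $\beta>\te$. On $(-\infty,0]$, the function $\kappa$ is positive and nonincreasing, with $\kappa(-\infty)=1$.

A classical solution $u$ of \eqref{Pl} has $u'\ge0$ and satisfies \eqref{int}. Hence $v=(\la/\la_0)^{1/(q-k)}(1-u)$ is a positive solution of
\begin{equation}\label{ivp}
v(r)=a-\int_0^r\Big(\frac{\la_0}{c_{n,k}}\,\eta^{k-n}\int_0^\eta\xi^{n-1}\rho(\xi)v(\xi)^q\,d\xi\Big)^{1/k}d\eta
\end{equation}
for some $a>0$. For a positive solution of \eqref{ivp}, put
\[
t=\ln r,\qquad X=r^\te v,\qquad Y=\big(-r^{\te+1}v'/\te\big)^k,\qquad Z=(X,Y).
\]
Then
\begin{equation}\label{Y}
Y=\beta r^{-\beta}\int_0^r\xi^{n+l-1}\kappa(\ln\xi)\,v(\xi)^q\,d\xi,
\end{equation}
and, with dots denoting $t$-derivatives,
\begin{equation}\label{S}\tag{$S$}
\dot X=\te\,(X-Y^{1/k}),\qquad \dot Y=\beta\,(\kappa(t)X^q-Y).
\end{equation}
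Define $p=X^k-Y$, which has the sign of $\dot X$, and
\[
E=\te\Big(\frac{X^{k+1}}{k+1}-XY+\frac{kY^{1+1/k}}{k+1}\Big)+\beta\Big(\frac{\kappa X^{q+1}}{q+1}-\frac{X^{k+1}}{k+1}\Big).
\]
The first bracket is nonnegative by Young's inequality. Since $E_X=\dot Y-(\beta-\te)p$ and $E_Y=-\dot X$, positive solutions of \eqref{S} satisfy
\begin{equation}\label{dE}
\dot E=-(\beta-\te)\,p\dot X+\frac{\beta\dot\kappa X^{q+1}}{q+1}\le-(\beta-\te)\,p\dot X\le0.
\end{equation}

\begin{lemma}\label{reg}
For each $a>0$, equation \eqref{ivp} has a unique positive solution $v_a$ on $[0,1]$, and $a\mapsto v_a\in C^1[0,1]$ is continuous. There is a constant $M$, independent of $a$, such that the trajectory $Z_a=(X_a,Y_a)$ satisfies
\begin{equation}\label{upper}
X_a\le M,\qquad Y_a\le M^q\qquad\text{on }(-\infty,0].
\end{equation}
Moreover, with $s=ae^{\te t}$,
\begin{equation}\label{small}
s-\frac k{q-k}\,s^{q/k}\le X_a\le s,\qquad \frac{\beta\kappa(0)}{n+l}\,X_a^q\le Y_a\le s^q.
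\end{equation}
\end{lemma}

\begin{proof}
Let $a\le A$. In \eqref{ivp}, replace $v^q$ by $f(v)^k$, where $f(v)=\min\{v_+,A\}^{q/k}$ is Lipschitz. By Minkowski's inequality in $L^k(\xi^{n-1}\rho\,d\xi)$, the new right-hand side $Tv$ satisfies
\[
|Tv-T\bar v|(r)\le C\int_0^r\max_{[0,\eta]}|v-\bar v|\,d\eta.
\]
Picard iteration and Gronwall's lemma give a unique solution $v\in C[0,1]$, depending continuously on $a$. By the equation, $v'$ depends continuously on $a$ too, and $v$ is decreasing. In particular $v\le A$, so $v$ solves \eqref{ivp} as long as it is positive.

On the interval of positivity, inserting $v(r)\le v(\xi)\le a$ in \eqref{Y} gives the bounds on $Y$ in \eqref{small}. The bounds on $X$ follow by integrating $0\le-v'\le\te r^{-\te-1}(ar^\te)^{q/k}$. Hence $E\to0$ as $t\to-\infty$, and $E\le0$ by \eqref{dE}. At a first zero of $v$ we would have $X=0<Y$, and so $E>0$. Therefore $v>0$ on $[0,1]$.

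Finally, $E\le0$ implies $\kappa(0)X^{q-k}\le(q+1)/(k+1)$. This gives $X\le M$, and inserting $v(\xi)\le M\xi^{-\te}$ in \eqref{Y} gives $Y\le M^q$.
\end{proof}

Now set
\[
\Lambda(a)=\la_0\,v_a(1)^{q-k}=\la_0\,X_a(0)^{q-k},\qquad u_a=1-\frac{v_a}{v_a(1)}.
\]
The function $\Psi=r^{n-k}(u_a')^k$ is positive, increasing and $C^1$ for $r>0$. Hence so is $r^{n-i}(u_a')^i=r^{n(1-i/k)}\Psi^{i/k}$ for $1\le i\le k$, and $u_a$ is a classical solution for $\la=\Lambda(a)$. Together with the derivation of \eqref{ivp}, this shows:
\begin{equation}\label{bij}
a\mapsto u_a\ \text{ is a bijection from }\ \Lambda^{-1}(\la)\ \text{ onto the set of classical solutions of \eqref{Pl}.}
\end{equation}
In particular, $\la^*=\sup\Lambda\le\la_0M^{q-k}<\infty$.

\begin{lemma}\label{comp}
Every sequence of trajectories $Z_a$ has a subsequence that converges, locally uniformly on $(-\infty,0]$, to a bounded nonnegative solution $\tilde Z=(\tilde X,\tilde Y)$ of \eqref{S}.
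\end{lemma}

\begin{proof}
By \eqref{upper} and \eqref{S}, both $Z_a$ and $\dot Z_a$ are uniformly bounded. Apply the Arzel\`a--Ascoli theorem and pass to the limit in \eqref{S}.
\end{proof}

\subsection{Existence and non-existence: proof of Theorem \ref{exist}}\label{s32}

\begin{proof}
We have seen that $\la^*<\infty$. By the definition of $\la^*$, there is no classical solution for $\la>\la^*$.

\textit{Step 1. The lower bound.} The quantity $h=-u_a(0)=a/X_a(0)-1$ is continuous in $a$. It tends to $0$ as $a\to0$ by \eqref{small}, and to $\infty$ as $a\to\infty$ by \eqref{upper}. Choose $a$ so that $h=k/(q-k)$. Since $h=\int_0^1u_a'\,dr\le\frac12\sup(u_a'/r)$, equation \eqref{int} gives
\[
\binom nk(2h)^k\le\Lambda(a)\,(1+h)^q\max_{[0,1]}\rho.
\]
As $\Lambda(a)\le\la^*$, this is \eqref{bound}.

\textit{Step 2. The case $\la=\la^*$.} Apply Lemma \ref{comp} to a sequence along which $\Lambda(a)\to\la^*$. Then $\la_0\tilde X(0)^{q-k}=\la^*>0$. Put $v=r^{-\te}\tilde X(\ln r)$. The first equation of \eqref{S} gives $\tilde Y=(-r^{\te+1}v'/\te)^k$. Since $\tilde Y$ is bounded, multiplying the second equation by $e^{\beta t}$ and integrating from $-\infty$ gives \eqref{Y}. Thus $1-v/v(1)$ satisfies \eqref{int} with $\la=\la^*$.

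\textit{Step 3. The case $0<\la<\la^*$.} We use the classical sweeping argument. As $\Lambda(0+)=0$, there is a least $b>0$ with $\Lambda(b)=\la$. For $0<a\le b$, let
\[
U_a(x)=1-\frac{v_a(|x|)}{v_b(1)}.
\]
By \eqref{ivp}, as $r\to0$ we have $rv_a''/v_a'\to1+l/k$, while $v_a'/r$ has a finite limit, which is zero if $l>0$. So $v_a''$ and $v_a'/r$ have the same limit, and $U_a$ is $C^2$ at the origin. Therefore $U_a\in\Phi^k(B)$ and $S_k(D^2U_a)=\la\rho(1-U_a)^q$. By the choice of $b$, we have $U_a>0$ on $\partial B$ for $a<b$.

Let $w$ be a subsolution. It is subharmonic, so $w\le0$. The continuous function $\mu(a)=\max_{\overline B}(w-U_a)$ is thus negative for small $a$. Suppose $\mu(a)=0$ for some $a<b$. Then $w\le U_a$, whence $S_k(D^2w)\ge S_k(D^2U_a)$. The comparison principle gives $\mu(a)=\max_{\partial B}(w-U_a)<0$, a contradiction. Hence $\mu(b)\le0$, that is, $u_b$ is maximal.
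\end{proof}

\subsection{Winding of trajectories and proof of Theorem \ref{mult}}\label{s33}

Here $q^*(k,l)<q<q_{JL}(k,l)$. We use this only through the inequalities
\begin{equation}\label{focus}
\beta>\te,\qquad k(\beta+\te)^2<4q\beta\te,
\end{equation}
the second of which is checked in the Appendix. Let $\one=(1,1)$ and $Q_\delta=[\delta,1/\delta]^2$ for $0<\delta<1$. The letters $c$ and $C$ denote positive constants that depend only on $n,k,q,\rho,\delta$ and may change from one occurrence to the next.

\begin{lemma}\label{trap}
For every $\sigma>0$ there is $\delta\in(0,1)$ such that $Z_a(t)\in Q_\delta$ whenever $t\le0$ and $ae^{\te t}\ge\sigma$.
\end{lemma}

\begin{proof}
It suffices to treat small $\sigma$. At the time $\tau$ with $ae^{\te\tau}=\sigma$, estimate \eqref{small} gives $X_a=\sigma(1+o(1))$ and $Y_a\le\sigma^q$. Since $q>k$, it follows that
\[
E(\tau)=-\frac{\beta-\te}{k+1}\,\sigma^{k+1}(1+o(1))\qquad\text{as }\sigma\to0,\text{ uniformly in }a\ge\sigma.
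\]
So for small $\sigma$ and $\tau\le t\le0$,
\[
-\frac{\beta X_a(t)^{k+1}}{k+1}\le E(t)\le E(\tau)\le-\frac{\beta-\te}{2(k+1)}\,\sigma^{k+1}.
\]
This bounds $X_a$ from below, and then \eqref{small} bounds $Y_a$ from below. The upper bounds are \eqref{upper}.
\end{proof}

\begin{lemma}\label{mean}
Every solution $Z\colon[\tau,0]\to Q_\delta$ of \eqref{S} satisfies
\[
\int_\tau^0|Z-\one|^2\,dt\le C+C\int_\tau^0(1-\kappa)\,dt.
\]
\end{lemma}

\begin{proof}
On $Q_\delta$, the energy is bounded and
\[
p\dot X\ge cp^2,\qquad|\dot X|\le C|p|,\qquad (X-1)(X^q-X^k)\ge c(X-1)^2.
\]
Hence \eqref{dE} gives $\int_\tau^0p^2\,dt\le C$. Next, by \eqref{S},
\[
\dot p=kX^{k-1}\dot X-\beta p-\beta(X^q-X^k)+\beta(1-\kappa)X^q.
\]
Therefore
\begin{equation}\label{cross}
\begin{aligned}
\frac d{dt}\big[(X-1)p\big]&\le Cp^2+C|X-1||p|-c(X-1)^2+C(1-\kappa)\\
&\le Cp^2-\tfrac c2(X-1)^2+C(1-\kappa).
\end{aligned}
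\end{equation}
As $(X-1)p$ is bounded, integration gives the required estimate for $\int_\tau^0(X-1)^2\,dt$. It remains to note that $|Y-1|\le|p|+C|X-1|$.
\end{proof}

The right-hand side of \eqref{S} is Lipschitz on $Q_\delta$, so the difference of two distinct solutions in $Q_\delta$ never vanishes.

\begin{proposition}\label{wind}
Let $Z,\tilde Z\colon[\tau,0]\to Q_\delta$ be distinct solutions of \eqref{S}, and let $\varphi$ be a continuous polar angle of $\tilde Z-Z$. Then
\[
\varphi(0)-\varphi(\tau)\ge c|\tau|-C.
\]
\end{proposition}

\begin{proof}
Write $(\xi,\eta)=\tilde Z-Z$. By the mean value theorem,
\[
\dot\xi=\te(\xi-g_1\eta),\qquad\dot\eta=\beta(g_2\xi-\eta),\qquad g_1=\tfrac1k\bar Y^{\frac1k-1},\quad g_2=q\kappa\bar X^{q-1},
\]
with $\bar X$ between $X$ and $\tilde X$, and $\bar Y$ between $Y$ and $\tilde Y$. Hence
\begin{equation}\label{angle}
\dot\varphi=\frac{\xi\dot\eta-\eta\dot\xi}{\xi^2+\eta^2}=\beta g_2\cos^2\varphi-(\beta+\te)\cos\varphi\sin\varphi+\te g_1\sin^2\varphi.
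\end{equation}
For $g_1=1/k$ and $g_2=q$, this quadratic form is positive definite by \eqref{focus}. Let $3\omega>0$ be its minimum on the unit circle. In general,
\[
|g_1-\tfrac1k|+|g_2-q|\le CH,\qquad\text{where }H=|Z-\one|+|\tilde Z-\one|+(1-\kappa).
\]
Thus $\dot\varphi\ge3\omega-CH\ge2\omega-CH^2$. By Lemma \ref{mean} and $0\le1-\kappa\le1$,
\[
\varphi(0)-\varphi(\tau)\ge2\omega|\tau|-C-C\int_\tau^0(1-\kappa)\,dt\ge\omega|\tau|-C.
\]
The last inequality holds because $\kappa(-\infty)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Let $\tilde Z$ be given by Lemma \ref{comp} for a sequence $a\to\infty$. By Lemma \ref{trap} with $\sigma=1$, it stays in some square $Q_{\delta_1}$ for all $t\le0$. Set
\[
\tilde\la=\la_0\tilde X(0)^{q-k}>0.
\]
Now take $\sigma=\delta_1/2$. For $a\ge\sigma$, define $\tau_a\le0$ by $ae^{\te\tau_a}=\sigma$. By Lemma \ref{trap}, both $Z_a$ and $\tilde Z$ map $[\tau_a,0]$ into a square $Q_\delta$ independent of $a$. By \eqref{small},
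\begin{equation}\label{start}
\tilde X(\tau_a)-X_a(\tau_a)\ge\sigma>0.
\end{equation}
So $\tilde Z(t)-Z_a(t)$ is continuous and nonzero on the simply connected set $\{(a,t):a\ge\sigma,\ \tau_a\le t\le0\}$. It has a continuous polar angle $\varphi(a,t)$ there. By \eqref{start}, we may choose it with $|\varphi(a,\tau_a)|<\pi/2$ for all $a\ge\sigma$. In particular $|\varphi(\sigma,0)|<\pi/2$, while Proposition \ref{wind} gives
\[
\varphi(a,0)\ge c|\tau_a|-C\to\infty\qquad\text{as }a\to\infty.
\]

For $j\ge1$, let $a_j$ be the least $a\ge\sigma$ with $\varphi(a,0)=j\pi$. Then $a_1<a_2<\cdots$, and $\tilde X(0)-X_{a_j}(0)$ is nonzero with sign $(-1)^j$. Consequently,
\[
\Lambda(a_j)>\tilde\la\ \text{ for odd }j,\qquad\Lambda(a_j)<\tilde\la\ \text{ for even }j.
\]
It follows that $\tilde\la<\Lambda(a_1)\le\la^*$, and that $\Lambda$ takes the value $\tilde\la$ in every interval $(a_j,a_{j+1})$. If
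\[
|\la-\tilde\la|<\varepsilon:=\min_{1\le j\le N+1}|\Lambda(a_j)-\tilde\la|,
\]
then $\Lambda$ takes the value $\la$ in each of the first $N$ of these intervals. By \eqref{bij}, the theorem is proved.
\end{proof}

\begin{remark}
The proof applies to any solution $\tilde Z$ of \eqref{S} that stays in a square for all $t\le0$. The singular solution of \cite[Proposition 3.4]{OSS} gives a positive solution of \eqref{S} tending to $\one$ as $t\to-\infty$. So the conclusion also holds for the particular value $\tilde\la$ defined there.
\end{remark}

\section*{Appendix}
\subsection*{The second inequality in \eqref{focus}}

Put $d=n-2k$ and $m=2k+l$, so that $\beta=d-k\te$ and $(q-k)\te=m$. Then
\[
4q\beta\te-k(\beta+\te)^2=4m\beta-k(\beta-\te)^2=4m(d-k\te)-k\big(d-(k+1)\te\big)^2=:F(\te).
\]
The concave quadratic $F$ is positive at $d/(k+1)$, and $0<\te<d/(k+1)$ because $\beta>\te$. So it suffices to show that $\te$ exceeds the smaller root of $F$, which is
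\[
\te_-=\frac D{k(k+1)^2},\qquad D=k(k+1)d-2km-2\sqrt{km\,[(k+1)d+km]}.
\]
If $n\le2k+8+4l/k$, then $F(0)=d(4m-kd)\ge0$, and so $\te_-\le0<\te$. Otherwise $\te_->0$, and $\te>\te_-$ is equivalent to
\[
q<k+\frac m{\te_-}=k\,\frac{D+(k+1)^2m}{D}.
\]
On substituting the values of $d$ and $m$, the numerator and denominator of the last fraction become those in \eqref{qJL}. The condition is therefore $q<q_{JL}(k,l)$.

\begin{thebibliography}{99}

\bibitem{BFP} R. Bam\'on, I. Flores, M. del Pino, Ground states of semilinear elliptic equations: a geometric approach, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 17 (2000), 551--581.

\bibitem{BV} M.-F. Bidaut-V\'eron, Local and global behavior of solutions of quasilinear equations of Emden--Fowler type, \emph{Arch. Rational Mech. Anal.} 107 (1989), 293--324.

\bibitem{BG} M.-F. Bidaut-V\'eron, H. Giacomini, A new dynamical approach of Emden--Fowler equations and systems, arXiv:1001.0562.

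\bibitem{CMM} Ph. Cl\'ement, R. Man\'asevich, E. Mitidieri, Some existence and non-existence results for a homogeneous quasilinear problem, \emph{Asymptot. Anal.} 17 (1998), 13--29.

\bibitem{DF} J. Dolbeault, I. Flores, Geometry of phase space and solutions of semilinear elliptic equations in a ball, \emph{Trans. Amer. Math. Soc.} 359 (2007), 4073--4087.

\bibitem{OSS} J. M. do \'O, J. S\'anchez, E. Shamarova, Existence, multiplicity and classification results for solutions to $k$-Hessian equations with general weights, arXiv:2206.11942.

\bibitem{HZ} A. Haraux, E. Zuazua, Decay estimates for some semilinear damped hyperbolic problems, \emph{Arch. Rational Mech. Anal.} 100 (1988), 191--206.

\bibitem{JL} D. D. Joseph, T. S. Lundgren, Quasilinear Dirichlet problems driven by positive sources, \emph{Arch. Rational Mech. Anal.} 49 (1973), 241--269.

\bibitem{Ko} P. Korman, Infinitely many solutions for three classes of self-similar equations, with the $p$-Laplace operator, arXiv:1603.05329.

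\bibitem{MP} F. Merle, L. A. Peletier, Positive solutions of elliptic equations involving supercritical growth, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 118 (1991), 49--62.

\bibitem{Mi} Y. Miyamoto, Intersection properties of radial solutions and global bifurcation diagrams for supercritical quasilinear elliptic equations, \emph{NoDEA Nonlinear Differential Equations Appl.} 23 (2016), Art. 16.

\bibitem{MSV} Y. Miyamoto, J. S\'anchez, V. Vergara, Multiplicity of bounded solutions to the $k$-Hessian equation with a Matukuma-type source, arXiv:1807.11644.

\bibitem{SV} J. S\'anchez, V. Vergara, Radially bounded solutions of a $k$-Hessian equation involving a weighted nonlinear source, arXiv:1603.07280.

\bibitem{TW} N. S. Trudinger, X.-J. Wang, Hessian measures I, \emph{Topol. Methods Nonlinear Anal.} 10 (1997), 225--239.

\end{thebibliography}

\end{document}
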